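\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newenvironment{proof}{\noindent\textit{Proof.} }{\hfill$\Box$\medskip}

\title{Three-colour hypergraph Ramsey numbers\\ and the limit of stepping up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen the lower bound for the $3$-colour Ramsey number of the complete
$3$-uniform hypergraph to
\[r_3(l,l,l) > 2^{l^{\log l - 2\log\log l - 3}},\]
with logarithms to the base $2$. We also show that no stepping-up colouring with
three colours can improve the leading term $\log l$, and that no colouring
derived from a colouring of pairs with few colours can improve it by more than
a constant factor.
\end{abstract}

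\section{Introduction}

Let $r_k(l,l,l)$ be the least $N$ for which every $3$-colouring of the
$k$-subsets of an $N$-set has a monochromatic set of size $l$, and define
$r_k(l,l)$ and $r_k(l,l,l,l)$ similarly. All logarithms are to the base $2$.

For $k=3$, Erd\H{o}s and Rado \cite{ER52} bounded each of these numbers by
$2^{2^{cl}}$. With four colours, the stepping-up construction of Erd\H{o}s and
Hajnal (see \cite{GRS}) gives a lower bound of the same form. With two colours,
the best lower bound is $2^{cl^2}$, and Erd\H{o}s, Hajnal and Rado \cite{EHR65}
conjectured that the truth is again doubly exponential.

For three colours, the bound $2^{cl^2\log^2 l}$ of Erd\H{o}s and Hajnal (see
\cite{CG98}) was raised to $2^{l^{c\log\log l}}$ by Conlon \cite{C07}. Conlon,
Fox and Sudakov \cite{CFS10} then reached $2^{l^{c\log l}}$, by proving that
\begin{equation}\label{cfs}
r_3(l,l,l) > 2^{r(\log l,\,l-1)-1},
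\end{equation}
where $r(s,k)$ is the Ramsey number for graphs. The random graph gives
$c=\frac12-o(1)$ here. Brada\v{c} \cite{B26} recently showed that
$r(s,k)\geq (k/s)^{(1-o(1))s}$ when $s$ and $k/s$ tend to infinity. Together
with (\ref{cfs}) this gives $c=1-o(1)$, which is the best bound we know how to
extract from the literature. His theorem does not quantify the error term. With
the parameters described in \cite{B26}, his graph has $q^{s-O(1)}$ vertices and
no independent set of size $Cqs^2\log^2 q$, and the exponent $c\log l$ becomes
$\log l-4\log\log l-O(1)$. We improve the second term.

\begin{theorem}\label{main}
For all sufficiently large $l$,
\[r_3(l,l,l) > 2^{l^{\log l-2\log\log l-3}}.\]
\end{theorem}

The proof is short and uses no finite geometry. The colouring in
\cite{C07,CFS10} is built from a single graph, and the difficulty is that a
large clique in the third colour may involve only $\log l$ vertices of that
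graph. We use one graph for increasing triples and another for decreasing
triples. Treating the two directions separately is not new (see, for instance,
\cite{HNWY}). The point here is to make the two graphs \emph{edge-disjoint}.
A clique of size $l$ in the third colour must then involve $l-1$ different
vertices, and a first moment calculation excludes it.

The stepping-up lemma of Erd\H{o}s and Hajnal \cite{GRS} says that if $k\geq3$
and $r_k(l,l,l)>N$, then $r_{k+1}(l',l',l')>2^N$ for $l'=2l+k-4$. Multiplying
$l$ by a constant changes the exponent in Theorem \ref{main} by $O(1)$. So,
writing $t_1(x)=x$ and $t_{i+1}(x)=2^{t_i(x)}$, we obtain the following.

\begin{theorem}
For each $k\geq 3$ there is a constant $C$ such that, for all sufficiently large $l$,
\[r_k(l,l,l) > t_{k-1}\left(l^{\log l-2\log\log l-C}\right).\]
\end{theorem}

What one would like to know is whether $r_3(l,l,l)$ is doubly exponential. We do
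not settle this, and our gain over (\ref{cfs}) combined with \cite{B26} is in
the second-order term only. We can show, however, that stepping up has no more
to give in the leading term. Regard $2^m$ vertices as the leaves of a binary
tree, so that any three of them determine two branch points. A
\emph{stepping-up colouring} is one in which the colour of a triple is an
arbitrary function of its two branch points.

\begin{theorem}\label{tree}
Let $l$ be sufficiently large. If a stepping-up colouring of the triples of
$2^m$ vertices uses three colours and has no monochromatic set of size $l$, then
\[m < l^{\log l+13\sqrt{\log l}}.\]
If, moreover, the first colour is used only on increasing triples and the second
only on decreasing triples, then $m\leq l^{\log l-\log\log l+O(1)}$.
\end{theorem}

The extra condition holds in \cite{C07}, in \cite{CFS10} and in our
construction. Ramsey's theorem for such colourings of trees has also been
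studied in \cite{FHMST}.

One might hope to do better by replacing the binary tree with another structure.
Following \cite{CFG}, call a colouring of the triples of $[N]$ a \emph{pair
construction with $M$ labels} if there is a map $\phi$ from pairs to $[M]$ such
that the colour of each triple $x<y<z$ is a function of
$(\phi(x,y),\phi(x,z),\phi(y,z))$. The doubly exponential colouring with four
colours is of this kind, with $M=\log N$. There is no analogue with three colours.

\begin{theorem}\label{pair}
Let $l$ be sufficiently large. If a pair construction on $[N]$ with $M\geq2$
labels uses three colours and has no monochromatic set of size $l$, then
\[\log N < l^{7\log l}\log M.\]
\end{theorem}

\section{Proof of Theorem \ref{main}}

From now on, $l$ is large and $L=\log l$. Our vertex set is
$T=\{0,1,\dots,2^m-1\}$. By an \emph{interval} we mean a subset of $T$ of the
form $\{a2^i,\dots,(a+1)2^i-1\}$ with $1\leq i\leq m$, and we call $i$ its
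\emph{level}. The lower and upper halves of an interval $I$ are denoted by $I^-$
and $I^+$. For distinct $x,y\in T$, let $I(x,y)$ be the smallest interval
containing both. This is their branch point, and its level is the quantity
$\delta(x,y)$ of the usual stepping-up argument.

We define \emph{trees} recursively. The empty family is a tree of size $1$.
If $\cT^-$ and $\cT^+$ are trees whose members lie in $I^-$ and $I^+$
respectively, then $\{I\}\cup\cT^-\cup\cT^+$ is a tree with \emph{root} $I$ and
\emph{branches} $\cT^-,\cT^+$, and its size is the sum of their sizes. A tree of
size $t$ thus has $t-1$ members, which are the internal nodes of a binary tree
with $t$ leaves. The following facts are immediate by induction.

\medskip
(a) For non-empty $X\subseteq T$, the intervals $I(x,y)$ with distinct $x,y\in X$
form a tree $\cT(X)$ of size $|X|$, and every tree arises in this way.

(b) The trees of the triples in $X$ are exactly the pairs $I\supsetneq J$ in $\cT(X)$.

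(c) Two disjoint members of a tree lie in different halves of a third member.
\medskip

A triple with tree $I\supsetneq J$ is \emph{increasing} if $J\subseteq I^-$ and
\emph{decreasing} if $J\subseteq I^+$. A stepping-up colouring gives it a colour
$f(I,J)$. Say that a tree \emph{has colour $c$} if $f(I,J)=c$ for all its
members $I\supsetneq J$. By (a) and (b), monochromatic sets of size $l$
correspond to trees of size $l$ which have a colour.

Let $G_1$ and $G_2$ be edge-disjoint graphs on $[m]$. For intervals
$I\supsetneq J$ with levels $i$ and $j$, put
\[f(I,J)=\begin{cases}
1 & \text{if } J\subseteq I^- \text{ and } ij\notin G_1,\\
2 & \text{if } J\subseteq I^+ \text{ and } ij\notin G_2,\\
3 & \text{otherwise.}
\end{cases}\]

Consider a tree of size $l$ and colour $1$. No member lies in the upper half of
another, so, by (c), its members form a chain. Their levels are therefore an
independent set of size $l-1$ in $G_1$. In the same way, a tree of size $l$ and
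colour $2$ gives an independent set of size $l-1$ in $G_2$.

Now consider a tree of size $l$ and colour $3$. Its members have distinct
levels. Indeed, two members of the same level $j$ are disjoint, so they lie in
different halves of a member of some level $i$, and then $ij$ is an edge of both
$G_1$ and $G_2$. We therefore have a binary tree with $l$ leaves and an
injection from its internal nodes to $[m]$, under which each pair formed by an
internal node and one of its ancestors goes to an edge of a prescribed graph,
$G_1$ or $G_2$. Call this a \emph{bad configuration}.

To count these pairs, let $d_1,\dots,d_l$ be the depths of the leaves. Since
$\sum 2^{-d_i}=1$, convexity gives $\sum d_i\geq lL$. By induction on $l$, the
depths of the internal nodes add up to $\sum d_i-2(l-1)$. So the number of pairs
is at least $(l-1)(L-2)$.

It remains to choose the graphs. Let
\[q=\frac{l}{2L^2},\qquad m=\lfloor q^{L-2}\rfloor,\qquad
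p=\frac{3}{4q}=\frac{3L^2}{2l}.\]
Independently, place each pair from $[m]$ in $G_1$ with probability $p$, in
$G_2$ with probability $p$, and in neither graph otherwise. As
$m\leq l^L\leq e^{0.7L^2}$, the expected number of independent sets of size $l-1$
in each graph is at most
\[m^{l-1}e^{-p\binom{l-1}{2}}\leq
\left(e^{0.7L^2-0.75L^2(1-2/l)}\right)^{l-1}=o(1).\]
There are at most $4^{l-1}$ binary trees with $l$ leaves, so the expected number
of bad configurations is at most
\[4^{l-1}m^{l-1}p^{(l-1)(L-2)}\leq\left(4\,(3/4)^{L-2}\right)^{l-1}=o(1).\]
Some choice of $G_1$ and $G_2$ thus leaves no monochromatic set of size $l$,
and $r_3(l,l,l)>2^m$. Finally,
\[\log q^{L-2}=(L-2)(L-2\log L-1)\geq L(L-2\log L-3)+2,\]
so $m\geq l^{L-2\log L-3}$, as required.

\section{Proof of Theorem \ref{tree}}

Fix a stepping-up colouring $f$. The empty tree is \emph{perfect of height $0$},
and a tree is perfect of height $h+1$ if both its branches are perfect of height
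$h$. The \emph{rank} $\rk\cS$ of a family of intervals is the largest height of
a perfect tree contained in it. The family of all intervals has rank $m$. The
following fact is standard.

\begin{lemma}\label{sub}
$\rk(\cS\cup\cS')\leq\rk\cS+\rk\cS'$.
\end{lemma}

\begin{proof}
We show by induction on $h+h'$ that if $\rk(\cS\cup\cS')\geq h+h'-1$, then
$\rk\cS\geq h$ or $\rk\cS'\geq h'$. We may assume that $h,h'\geq1$. Take a
perfect tree of height $h+h'-1$ in the union, with its root in $\cS$, say. By
induction, either one of its branches contains a perfect tree of height $h'$ in
$\cS'$, or both contain perfect trees of height $h-1$ in $\cS$. In the second
case, add the root.
\end{proof}

If $K$ is a half of an interval $I$, let $\cS(K)$ be the set of $J\in\cS$ with
$J\subseteq K$, and let $\cS_c(K)$ be the set of those with $f(I,J)=c$. Given
$I\in\cS$ and trees of colour $c$ in $\cS_c(I^-)$ and $\cS_c(I^+)$, we may
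\emph{join} them at $I$ to get a tree of colour $c$ in $\cS$.

We begin with the second part of the theorem. We claim that, under the extra
condition, a family $\cS$ of rank at least $\binom{s+t+d}{d}$ contains a tree of
colour $1$ and size $s$, a tree of colour $2$ and size $t$, or a tree of colour
$3$ and size $2^d$. The empty tree will do if $s=1$, $t=1$ or $d=0$. Otherwise,
put $P=\binom{s+t+d-1}{d}$ and $Q=\binom{s+t+d-1}{d-1}$, and choose $I\in\cS$
such that $\cS(I^-)$ and $\cS(I^+)$ have rank at least $P+Q-1$. If $\cS_1(I^-)$
or $\cS_2(I^+)$ has rank at least $P$, apply induction to it with $s-1$ or
$t-1$ respectively, and, if necessary, join the result to the empty tree. If not,
then $\cS_3(I^-)$ and $\cS_3(I^+)$ have rank at least $Q$ by Lemma \ref{sub}, and
we apply induction to both with $d-1$. This proves the claim. With $s=t=l$ and
$d=\lceil L\rceil$, it gives
\[m<\binom{2l+d}{d}\leq l^{L-\log L+O(1)}.\]

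For the first part, we need to use the fact that a long chain in one colour can
be combined with many smaller trees of that colour. Put $\Delta=\sqrt L$, and let
$c,c',c''$ always denote the three colours in some order. A \emph{state} $(x,a)$
consists of real numbers $x_1,x_2,x_3\leq L$ and non-negative integer multiples
$a_1,a_2,a_3$ of $\Delta$. A family \emph{succeeds} for this state if, for some
$c$, it contains a tree of colour $c$ which either has size at least $2^{x_c}$
or is non-empty with both branches of size at least $2^{x_c-a_c}$. When $a_c=0$,
the second alternative implies the first.

A state is \emph{terminal} if $x_c\leq a_c$ for some $c$. Every non-empty family
succeeds for a terminal state, since a single interval is a suitable tree. For
the other states, define
\[\Psi(x,a)=\max_{b}\ \frac12\sum_c(x_c-b_c)(b_{c'}+b_{c''}),\qquad
\Phi(x,a)=\Psi(x,a)+2\Delta\sum_c(2x_c-a_c),\]
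where the maximum is over all real $b$ with $a_c\leq b_c\leq x_c$ for every $c$.
Note that $\Phi>0$. We will use three moves. Provided the new state is not
terminal, they have the following effects.

\medskip
(i) Increasing $a_c$ by $\Delta$ lowers $\Phi$ by at least $2L$.

(ii) If $a_c>0$, replacing $(x_c,a_c)$ by $(x_c-a_c,0)$ lowers $\Phi$ by at least $2L$.

(iii) If $a_c=0$, decreasing $x_c$ by $\tau>0$ lowers $\Phi$ by at least
$\tau\left(\frac12(a_{c'}+a_{c''})+2\Delta\right)$.
\medskip

To see this, take a maximiser $b$ for the new state. In (i) and (iii), use the
same $b$ for the old state. In (ii), use $b$ with $b_c$ increased by $a_c$.
This shows that $\Psi$ does not increase in (i) and (ii), and that it drops by
at least $\frac{\tau}{2}(a_{c'}+a_{c''})$ in (iii). The second term of $\Phi$
supplies the rest.

\begin{lemma}\label{state}
If $(x,a)$ is not terminal, then every family $\cS$ of rank
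$h\geq2^{\Phi(x,a)+2L}$ succeeds for $(x,a)$.
\end{lemma}

\begin{proof}
We use induction on $\lceil\Phi\rceil$. Each time we make a move, it will lower
$\Phi$ by at least $1$ or lead to a terminal state. We will pass to a family of
rank at least $2^{-2L}h\geq1$, so terminal states cause no difficulty. Success
in a colour whose parameters were not changed by the move finishes the proof,
and we assume that it never occurs.

Let $\theta_c=2^{-a_c-2\Delta}$, so that $2^{-L-2\Delta}\leq\theta_c\leq1/6$.
Call $I\in\cS$ \emph{good} if, for some order of the colours,
\[\rk\cS_c(I^-)\geq\theta_{c'}h\qquad\text{and}\qquad
\rk\cS_c(I^+)\geq\theta_{c''}h.\]

Suppose first that some $I$ is good. If $a_c>0$, make move (ii) and apply
induction to both of these families. We obtain two trees of colour $c$ and size
at least $2^{x_c-a_c}$, and joining them at $I$ gives success. If $a_c=0$, put
$\alpha=a_{c'}+2\Delta$, $\beta=a_{c''}+2\Delta$ and $\gamma=(\alpha+\beta)/2$.
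Make move (iii) with $\tau=\alpha/\gamma$ for $\cS_c(I^-)$ and with
$\tau=\beta/\gamma$ for $\cS_c(I^+)$. These moves lower $\Phi$ by at least
$\alpha$ and $\beta$ respectively, so induction applies. By the AM--GM
inequality, the join of the two resulting trees has size at least
\[2^{x_c}\left(2^{-\alpha/\gamma}+2^{-\beta/\gamma}\right)\geq2^{x_c}.\]

Suppose now that no interval is good. Let $I\in\cS$ be such that $\cS(I^-)$ and
$\cS(I^+)$ both have rank at least $h/2$. We claim that there are a colour $c$
and a half $K$ of $I$ with
\begin{equation}\label{pure}
\rk\cS_{c'}(K)<\theta_ch\qquad\text{and}\qquad\rk\cS_{c''}(K)<\theta_ch.
\end{equation}
By Lemma \ref{sub}, there are colours $i$ and $j$ such that $\cS_i(I^-)$ and
$\cS_j(I^+)$ have rank at least $h/6$. Since $I$ is not good, $i\neq j$. Let $k$
be the third colour. For the same reason, $\rk\cS_j(I^-)<\theta_ih$ and
$\rk\cS_i(I^+)<\theta_jh$, and at least one of $\rk\cS_k(I^-)<\theta_ih$ and
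$\rk\cS_k(I^+)<\theta_jh$ holds. This proves the claim. For each such $I$, fix a
choice of $c$ and $K$, and call $c$ the \emph{type} of $I$.

We now construct families $\cS=\cS^0\supset\cS^1\supset\cdots$, each of rank at
least $3h/4$. Let $w=\lfloor2^{-L-2\Delta}h\rfloor$. Given $\cS^s$, of rank
$h_s$, take a perfect tree of height $h_s$ in it. The first $w$ generations of
this tree form a family of rank $w$. Both halves of each of its members contain
perfect trees from $\cS^s$ of height $h_s-w\geq h/2$, so each member has a type.
By Lemma \ref{sub}, for some $c$, the members of type $c$ form a family of rank
at least $w/3\geq2^{-2L}h$.

Make move (i) in this colour and apply induction to this family. If we obtain a
tree of colour $c$ and size at least $2^{x_c}$, we are done. Otherwise, we obtain
a tree of colour $c$ whose root $I_s$ has type $c$ and whose branches both have
size at least $2^{x_c-a_c-\Delta}$. Let $K$ be the half of $I_s$ chosen in
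(\ref{pure}), let $\cT_s$ be the branch in the other half, and put
$\cS^{s+1}=\cS^s\cap\cS_c(K)$. We call this a step of colour $c$. By
(\ref{pure}) and Lemma \ref{sub},
\[h_{s+1}\geq h_s-w-2\theta_ch\geq h_s-3\theta_ch.\]

Stop as soon as there have been $\lceil2^{a_c+\Delta}\rceil$ steps of some colour
$c$. The total loss of rank up to then is at most
$\sum_c3\theta_ch\cdot2^{a_c+\Delta+1}=18\cdot2^{-\Delta}h\leq h/4$, so the
process can indeed be continued to this point. If step $s$ has colour $c$, then
every interval chosen later lies in the half of $I_s$ opposite to $\cT_s$ and
has colour $c$ with $I_s$. The union of $\{I_s\}\cup\cT_s$ over all steps of
colour $c$ is therefore a tree of colour $c$. Its size is at least
$2^{a_c+\Delta}\,2^{x_c-a_c-\Delta}=2^{x_c}$.
\end{proof}

Finally, take $x=(L,L,L)$ and $a=(0,0,0)$, so that success means a monochromatic
set of size at least $l$. The expression maximised in $\Psi$ is now
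\[L(b_1+b_2+b_3)-b_1b_2-b_2b_3-b_3b_1.\]
This is linear in each variable, so its maximum over $[0,L]^3$ is attained at a
corner and equals $L^2$. Hence $\Phi=L^2+12L^{3/2}$, and Lemma \ref{state} shows
that $\log m<L^2+12L^{3/2}+2L\leq L(L+13\sqrt L)$.

\section{Proof of Theorem \ref{pair}}

Let the colour of $x<y<z$ be $F(\phi(x,y),\phi(x,z),\phi(y,z))$. We will use
dependent random choice (see \cite{FS11}) to find a substitute for the binary
tree.

For non-empty $V\subseteq[N]$ and $S\subseteq[M]$, define a non-negative integer
$\rk(V,S)$ recursively. We have $\rk(V,S)\geq h+1$ if there are a label $s\in S$
and sets $A,B\subseteq V$, with every element of $A$ below every element of $B$,
such that $A$ and all the sets
\[B_X=\{y\in B:\phi(x,y)=s\text{ for all }x\in X\},\qquad X\subseteq A,\ |X|\leq3l,\]
are non-empty and have rank at least $h$ with respect to $S$. Rank is monotone in
both $V$ and $S$. Moreover,
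\begin{equation}\label{sub2}
\rk(V,S\cup S')\leq\rk(V,S)+\rk(V,S').
\end{equation}
The proof is that of Lemma \ref{sub}. If $s,A,B$ witness that
$\rk(V,S\cup S')\geq h+h'-1$, with $h,h'\geq1$ and $s\in S$, say, then, by
induction, either one of the sets $A,B_X$ has rank at least $h'$ with respect to
$S'$, or all of them have rank at least $h-1$ with respect to $S$.

\begin{lemma}\label{drc}
Let $t=\lceil\sqrt{3l\log N/\log M}\,\rceil$ and $R=6M^t$. If $|V|\geq R^h$, then
$\rk(V,[M])\geq h$.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. Let $|V|\geq R^{h+1}$, and
split $V$ into a lower part $U$ and an upper part $B$, each of size at least
$|V|/3$. Some label $s$ appears on at least a $1/M$ proportion of the pairs
between them. Choose $t$ vertices of $B$ uniformly and independently, and let
$A_0$ consist of those vertices of $U$ joined to all of them by the label $s$. By
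convexity, the expected size of $A_0$ is at least $M^{-t}|U|\geq2R^h$.

Call a non-empty $X\subseteq U$ with $|X|\leq3l$ \emph{poor} if $|B_X|<M^{-t}|B|$.
There are at most $N^{3l}$ poor sets, and each lies in $A_0$ with probability at
most $M^{-t^2}\leq N^{-3l}$. Deleting a vertex from each poor subset of $A_0$, we
obtain, for some outcome, a set $A$ with no poor subset and
$|A|\geq2R^h-1\geq R^h$. For $X\subseteq A$ with $|X|\leq3l$, we have
$|B_X|\geq M^{-t}|B|\geq R^h$. Now apply induction to $A$ and to each $B_X$.
\end{proof}

\begin{lemma}\label{clique}
Let $1\leq n_1,n_2,n_3\leq l$, and suppose that
\[h=\rk(V,S)\geq(8l)^{\sum_c\lceil\log n_c\rceil}\,(1+1/l)^{\sum_cn_c}.\]
Then, for some $c$, there is a subset of $V$ of size $n_c$ all of whose triples
have colour $c$ and all of whose pairs have labels in $S$.
\end{lemma}

\begin{proof}
We use induction on $n_1+n_2+n_3$, and may assume that each $n_c$ is at least $2$.
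Let $\eta=1/(8l)$, so that $\eta h\geq1$ and $(1-3\eta)(1+1/l)\geq1$. Let $s,A,B$
witness that the rank is $h$, and put
\[S_c^-=\{s'\in S:F(s',s,s)=c\},\qquad S_c^+=\{s'\in S:F(s,s,s')=c\}.\]
Call $c$ \emph{heavy on the left} if $\rk(A,S_c^-)\geq\eta h$, and \emph{heavy on
the right} if $\rk(B_X,S_c^+)\geq\eta h$ for every $X\subseteq A$ with $|X|\leq l$.
In each use of induction below only $n_c$ is changed, so we may assume that the
set we obtain has colour $c$.

Suppose that some $c$ is heavy on both sides. Replace $n_c$ by
$\lceil n_c/2\rceil$. Induction gives a set $X\subseteq A$ with labels in $S_c^-$,
and then a set $Y\subseteq B_X$ with labels in $S_c^+$, both of this size. All
triples of $X\cup Y$ have colour $c$, and we are done.

Otherwise, since there are only three colours, there is a side on which two
colours $c',c''$ are not heavy. If this is the left side, then (\ref{sub2}) gives
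$\rk(A,S_c^-)\geq h-1-2\eta h\geq(1-3\eta)h$. Induction gives a set $X\subseteq A$
of size $n_c-1$ with labels in $S_c^-$, to which we add any vertex of $B_X$. If it
is the right side, let $X'$ and $X''$ be sets showing that $c'$ and $c''$ are not
heavy, choose any $x\in A$, and put $X=X'\cup X''\cup\{x\}$. Then $|X|\leq3l$,
and monotonicity and (\ref{sub2}) give $\rk(B_X,S_c^+)\geq(1-3\eta)h$. Induction
gives a subset of $B_X$ of size $n_c-1$ with labels in $S_c^+$, to which we add $x$.
\end{proof}

Suppose that $\lambda=\log N/\log M$ is at least $l^{7L}$. Since
$\log R\leq(t+3)\log M$, Lemma \ref{drc} shows that
\[\rk([N],[M])\geq\left\lfloor\frac{\lambda}{t+3}\right\rfloor
\geq\frac{\sqrt\lambda}{l}\geq l^{3.5L-1}.\]
For large $l$ this exceeds $e^3(8l)^{3\lceil L\rceil}=l^{3L+O(1)}$. Lemma
\ref{clique}, with $n_1=n_2=n_3=l$, then gives a monochromatic set of size $l$.
This contradiction completes the proof.

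\begin{thebibliography}{99}

\bibitem{B26} D. Brada\v{c}, Off-diagonal Ramsey numbers, arXiv:2605.28793.

\bibitem{CG98} F. Chung and R. Graham, \emph{Erd\H{o}s on Graphs: His Legacy of
Unsolved Problems}, A K Peters, 1998.

\bibitem{C07} D. Conlon, A note on lower bounds for hypergraph Ramsey numbers,
arXiv:0711.5004.

\bibitem{CFG} D. Conlon, J. Fox, B. Gunby, X. He, D. Mubayi, A. Suk,
J. Verstra\"ete and H.-H. H. Yu, When are off-diagonal hypergraph Ramsey numbers
polynomial?, \emph{Proc. Amer. Math. Soc.} (2025).

\bibitem{CFS10} D. Conlon, J. Fox and B. Sudakov, Hypergraph Ramsey numbers,
\emph{J. Amer. Math. Soc.} \textbf{23} (2010), 247--266.

\bibitem{EHR65} P. Erd\H{o}s, A. Hajnal and R. Rado, Partition relations for
cardinal numbers, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{16} (1965), 93--196.

\bibitem{ER52} P. Erd\H{o}s and R. Rado, Combinatorial theorems on classifications
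of subsets of a given set, \emph{Proc. London Math. Soc.} (3) \textbf{2} (1952),
417--439.

\bibitem{FHMST} S. Fioravanti, S. Hanneke, S. Moran, H. Schefler and I. Tsubari,
Ramsey theorems for trees and a general `private learning implies online
learning' theorem, \emph{Proc. FOCS}, 2024.

\bibitem{FS11} J. Fox and B. Sudakov, Dependent random choice,
\emph{Random Structures Algorithms} \textbf{38} (2011), 68--99.

\bibitem{GRS} R. L. Graham, B. L. Rothschild and J. H. Spencer,
\emph{Ramsey Theory}, 2nd edition, Wiley, 1990.

\bibitem{HNWY} X. He, J. Nie, Y. Wigderson and H.-H. H. Yu, Off-diagonal Ramsey
numbers for linear hypergraphs, preprint, 2025.

\end{thebibliography}

\end{document}
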